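\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\class}[1]{\textsf{#1}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\Tg}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Coverability in 2-VASS with One Unary Counter is in Polylogarithmic Space, and Reachability is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
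A Vector Addition System with States (VASS) is a finite automaton whose transitions add integers to counters that must stay non-negative. With two counters, coverability and reachability are both \class{NL}-complete under unary encoding and both \class{PSPACE}-complete under binary encoding. Mazowiecki, Sinclair-Banks and W\k{e}grzycki introduced the model in between, with one counter of each kind. They placed its coverability problem in \class{NP} and asked whether reachability is in \class{NP} too.

We prove that coverability instances of size $N$ can be decided in deterministic space $O(\log^3 N)$, and in polylogarithmic parallel time on $N^{O(\log N)}$ processors. The main technical step eliminates the unary counter: a fractional relaxation locates polynomially many of its values, and the others can be skipped. We also prove that reachability is \class{PSPACE}-complete, so the answer to the question above is negative unless $\class{NP}=\class{PSPACE}$.
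\end{abstract}

\section{Introduction}

Vector Addition Systems with States (VASS) are a standard model of concurrency, equivalent to Petri nets. A $k$-VASS has finitely many states and $k$ counters over the natural numbers, and it cannot test a counter for zero. In the reachability problem one looks for a run between two given configurations. In the coverability problem, which expresses safety properties, the run may overshoot the target counter values. When $k$ is part of the input, coverability is \class{EXPSPACE}-complete~\cite{Lipton,Rackoff} and reachability is Ackermann-complete~\cite{LS19,CO21,Leroux}.

In dimensions one and two, the complexity depends on how the updates are written; see Figure~\ref{fig:table}. Mazowiecki, Sinclair-Banks and W\k{e}grzycki~\cite{MSW} proposed to write the updates of one counter in binary and those of the other in unary. Both counters can still take exponentially large values. Their main theorem says that coverability is witnessed by a path with a polynomial size description, called a compressed linear form, and hence is in \class{NP}. To our knowledge no better bound has been published. They left open whether reachability in this model is in \class{NP}.

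\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Counters & Coverability & Reachability\\ \hline
two unary & \class{NL}-complete~\cite{Rackoff} & \class{NL}-complete~\cite{Blondin}\\ \hline
one binary & in $\class{NC}^2$~\cite{Almagor} & \class{NP}-complete~\cite{Haase}\\ \hline
one binary, one unary & \textbf{in} $\class{DSPACE}(\log^3 N)\cap\class{P}$ & \textbf{\class{PSPACE}-complete}\\ \hline
two binary & \class{PSPACE}-complete~\cite{Blondin} & \class{PSPACE}-complete~\cite{Blondin}\\ \hline
\end{tabular}
\caption{VASS with at most two counters. The third row is proved in this paper. The initial and target configurations are written in unary in the first row and in binary in the others.}
\label{fig:table}
\end{figure}

\paragraph*{Our Results and Techniques.}
Our main result is that coverability in 2-VASS with one unary counter is in $\class{DSPACE}(\log^3 N)$ and has circuits of polylogarithmic depth and size $N^{O(\log N)}$. So the problem is not even \class{P}-hard, unless all of \class{P} can be solved in space $O(\log^3 N)$. Polylogarithmic space is not known to lie inside \class{NP}, so we also check that every step of our construction can be done in polynomial time. We do not obtain membership in \class{NC}; Section~\ref{sec:conclusion} describes the obstacle.

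The proof reduces the problem to coverability in a binary 1-VASS. For each state, consider the least value of the unary counter from which the target can be covered when the binary counter is empty. We call it the \emph{critical level} of the state. We show that a covering run only needs to stop near zero, near the initial and target values, and near a few further values, chief among them the critical levels. It moves from one such place to another by iterating a single cycle. It is enough to know the critical levels up to a polynomial additive error. To estimate them, we let cycles be iterated a fractional number of times and charge the rounding errors to the unary counter. Cycles that are nested inside another cycle need a different rounding, because there the errors would be repeated exponentially often.

Our second result is that reachability in the same model is \class{PSPACE}-complete. Thus making one counter unary does not simplify reachability at all.

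\paragraph*{Further Related Work.}
Section~\ref{sec:loops} adapts two ideas of~\cite{MSW}: keeping polynomially many best short cycles, and moving their iterations along a run of least cost. Reinserting a cycle at the first or last occurrence of a state is a known device; see for example~\cite{Biziere}. The idea that loops are iterated either few times or until the run approaches an axis was used by Chistikov et al.~\cite{Chistikov}, in a polynomial time algorithm for reachability in unary two-dimensional simple linear path schemes with binary endpoints.

Lemma~\ref{lem:ramps} is a version of the doubling method of Lueker, Megiddo and Ramachandran~\cite{LMR} for linear programs with two variables per inequality. The quasi-polynomial bound on the number of breakpoints goes back to Gusfield~\cite{Gusfield}; see also~\cite{FHS}.

Our hardness proof uses the quadratic pairs technique of Czerwi\'nski and Orlikowski~\cite{CO22}, together with the familiar Chinese remainder encoding. The new point is that the square can be stored in the low-order bits of the counter it controls. The closest earlier \class{PSPACE} lower bounds are for 2-VASS with two binary counters~\cite{Blondin}, and for unary 2-VASS with an unbounded number of extra integer counters~\cite{Biziere}.

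\section{Preliminaries}

Vectors are compared coordinatewise, and $\mathbf v>\mathbf w$ means $\mathbf v\ge\mathbf w$ and $\mathbf v\neq\mathbf w$. The minimum of the empty set is $\infty$.

A \emph{2-VASS with one unary counter} is a pair $V=(Q,T)$ of finite sets with $T\subseteq Q\times\Z\times\{-1,0,1\}\times Q$. A \emph{configuration} $r(x,y)$ has $r\in Q$ and $x,y\in\N$. We call $x$ the \emph{binary counter} and $y$ the \emph{unary counter} or \emph{level}. A transition $(r,b,u,s)$ leads from $r(x,y)$ to $s(x+b,y+u)$ if both are configurations, and a \emph{run} is a sequence of such steps. We say that $r(x,y)$ \emph{dominates} $r(x',y')$ if $(x,y)\ge(x',y')$. A configuration \emph{can cover} another if it has a run to a configuration that dominates the other. A \emph{1-VASS} is defined in the same way with the binary counter alone. All numbers in the input are written in binary.

\medskip
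\noindent\underline{\textsc{Coverability}}\\
\textbf{INPUT:} $V$ and configurations $p(x_{\rm in},y_{\rm in})$ and $q(x_{\rm out},y_{\rm out})$.\\
\textbf{QUESTION:} Can $p(x_{\rm in},y_{\rm in})$ cover $q(x_{\rm out},y_{\rm out})$?
\medskip

\noindent
\textsc{Reachability} has the same input and asks for a run that ends exactly in the target.

The \emph{effect} of a sequence of numbers is its sum. Its \emph{guard} is the least sum of a prefix, including the empty one, and a \emph{nadir} is a position where the guard is attained. A path $\pi$ in $V$ thus has a binary and a unary effect, which form the vector $\eff(\pi)$, and a binary and a unary guard.

A sequence \emph{guarantees} $b\in\Z$ if its effect is at least $b$ and its guard is at least $\min(0,b)$. It can then simulate the single update $b$: if $x\ge0$ and $x+b\ge0$, it keeps a counter started at $x$ non-negative and ends with at least $x+b$. For paths in $V$, nadirs and guarantees refer to the binary updates.

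\begin{claim}\label{clm:nadir}
If a sequence of integers is cut at a nadir into $\pi_1\pi_2$, then each of $\pi_1$, $\pi_2$ and $\pi_2\pi_1$ guarantees its own effect.
\end{claim}
\begin{proof}
The guard of $\pi_1$ equals its effect, and the guard of $\pi_2$ is $0$. So a prefix of $\pi_2\pi_1$ has sum at least $0$ if it lies within $\pi_2$, and at least the effect of $\pi_2\pi_1$ otherwise.
\end{proof}

The next definition lets us track all resource bounds at once.

\begin{definition}[Efficient computation]\label{def:efficient}
A function is \emph{efficiently computable} if, on inputs of length $N$, it can be computed in each of the following two ways:
\begin{enumerate}[(i)]
\item in polynomial time;
\item by a chain of $O(\log N)$ logspace transducers, taken from a fixed finite set, in which all intermediate words have length $N^{O(\log N)}$.
\end{enumerate}
\end{definition}

These functions are closed under composition and under polynomially many independent calls. They include all logspace functions, and so integer arithmetic, including division and iterated multiplication~\cite{HAB}. Hardness always refers to logspace reductions.

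\section{Coverability and Reachability with One Unary Counter}\label{sec:results}

A natural way to decide coverability is to work forwards, computing the largest counter values that can be reached. The following proposition, proved in Appendix~\ref{app:results}, shows that this is unlikely to be possible in small space.

\begin{proposition}\label{prop:forward}
Given a 2-VASS with one unary counter, a configuration and a state $q$, it is \class{P}-hard to compute the largest $x$ such that the configuration can cover $q(x,0)$. This holds even if the VASS is a single path with self-loops.
\end{proposition}

We therefore work backwards from the target. Our main theorem removes the unary counter.

\begin{theorem}\label{thm:main}
Given a 2-VASS $V=(Q,T)$ with one unary counter, a state $p$, a level $y_{\rm in}$ and a target $q(x_{\rm out},y_{\rm out})$, one can efficiently compute a 1-VASS $U$ with $|Q|^{O(1)}$ states, and two states $p',q'$ of $U$, such that for every $x\in\N$,
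\[
p(x,y_{\rm in})\text{ can cover }q(x_{\rm out},y_{\rm out})\text{ in }V
\iff p'(x)\text{ can cover }q'(0)\text{ in }U.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Coverability in 2-VASS with one unary counter is in $\class{DSPACE}(\log^3N)\cap\class{P}$. It is decided by uniform circuits of size $N^{O(\log N)}$ and depth $O(\log^5N)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:one}(b) below, the answer is efficiently computable. Each transducer in Definition~\ref{def:efficient}(ii) uses space $O(\log^2N)$. Recomputing the symbols of intermediate words on demand, the whole chain uses space $O(\log^3N)$. Since $\class{L}\subseteq\class{NC}^2$, each transducer also has uniform circuits of size $N^{O(\log N)}$ and depth $O(\log^4N)$.
\end{proof}

The picture changes once the binary counter has to hit its target exactly.

\begin{theorem}\label{thm:reach}
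Reachability in 2-VASS with one unary counter is \class{PSPACE}-complete. Hardness holds from $p(0,0)$ to $q(0,0)$, and it persists if the final level is left unconstrained.
\end{theorem}

By the space hierarchy theorem, reachability in this model therefore has no logspace reduction to coverability. The failure of compressed witnesses is also unconditional. An expression with nested binary exponents, such as a compressed linear form of~\cite{MSW}, converts into a polynomial size context-free grammar that generates a single word. We prove the following in Appendix~\ref{app:results}.

\begin{claim}\label{clm:grammar}
There are positive reachability instances with two states and four transitions whose only witnessing path has no such grammar of polynomial size.
\end{claim}

Section~\ref{sec:ramps} provides the algorithmic tools. In Section~\ref{sec:loops} we bring covering runs into a normal form, and in Section~\ref{sec:approx} we estimate the critical levels. Theorems~\ref{thm:main} and~\ref{thm:reach} are proved in Sections~\ref{sec:proof-main} and~\ref{sec:proof-reach}.

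\section{Composing Piecewise Linear Functions}\label{sec:ramps}

\subsection{Paths Labelled with Functions}

A \emph{ramp} is a non-decreasing piecewise linear function $f\colon[0,\infty]\to[0,\infty]$ with $f(\infty)=\infty$. It need not be continuous. It is given by a finite list of rational breakpoints starting with $0$, its value at each of them, and its expression on each of the remaining open intervals. An expression is either $\infty$ or an affine function with rational coefficients.

Consider an acyclic directed multigraph with a ramp $f_e$ on each edge $e$. For nodes $a,a'$, let $F_{aa'}$ be the pointwise minimum of $f_{e_1}\circ\dots\circ f_{e_m}$ over all paths $e_1\cdots e_m$ from $a$ to $a'$. The empty path contributes the identity.

\begin{lemma}\label{lem:ramps}
Given such a graph and nodes $a,a'$, the following are efficiently computable for $F=F_{aa'}$:
\begin{enumerate}[(a)]
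\item $\lceil F(t)\rceil$, for a given $t\in\N$;
\item $\max\{t\in\N:F(t)=0\}$, provided that it exists;
\item $\min\{t\in\N:F(t+1)\le t\}$, provided that this set is upward closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the graph have $v$ nodes, and let $F^i_{aa'}$ be the minimum over paths with at most $2^i$ edges. Ramps are non-decreasing, so
\[
F^{i+1}_{aa'}=\min_{c}\;F^i_{ac}\circ F^i_{ca'}.
\]
We compute all these ramps explicitly, in $\lceil\log_2 v\rceil$ rounds.

As breakpoints of $f\circ g$, take those of $g$ and the points at which a strictly increasing piece of $g$ hits a breakpoint of $f$. Since $g$ is non-decreasing, each breakpoint of $f$ is hit in this way at most once. As breakpoints of a minimum of $v$ ramps, take all of their breakpoints and, in each interval so formed, the at most $v^2$ crossing points. One round thus multiplies the largest number of breakpoints by at most $2v(1+v^2)$, and this number stays $N^{O(\log N)}$.

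Each new rational is obtained from a constant number of old ones by a constant number of arithmetic operations. So one round multiplies bit lengths by a constant, even if fractions are not reduced, and they stay polynomial. A round, like the computation of $F^0$, consists of such operations, comparisons and sorting. It is therefore a logspace transduction. From the explicit form of $F$, the three numbers are found by inspecting each piece. This gives Definition~\ref{def:efficient}(ii), and shows that finite answers have polynomially many bits.

For polynomial time, compute $F_{ca'}(t)$ for all nodes $c$ in reverse topological order. Each value comes from an earlier one by applying an input ramp, so bit lengths grow additively. This gives (a), and binary search gives (b) and (c).
\end{proof}

In a graph with integer weights, the \emph{net weight} from $a$ to $a'$ is the largest integer guaranteed by a path from $a$ to $a'$. We use it only in acyclic graphs, and only when there is such a path. Paths of polynomially bounded length in any graph can be viewed as paths in an acyclic graph, by recording the number of steps in the nodes. Other polynomially bounded quantities can be recorded in the same way.

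\begin{lemma}\label{lem:one}
The following are efficiently computable:
\begin{enumerate}[(a)]
\item the net weights of an acyclic graph, and the pairs of nodes for which they are defined;
\item in a 1-VASS, the least $x$ such that $r(x)$ can cover $q(t)$, for given $r$, $q$ and $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Label an edge of weight $b$ with $t\mapsto\max(0,t-b)$. Then $F_{aa'}(t)$ is the least initial value from which some path to $a'$ stays non-negative and ends with at least $t$. It is finite exactly when a path exists. The net weight is $\max\{t\in\N:F_{aa'}(t)=0\}$ if $F_{aa'}(0)=0$, and it is $-F_{aa'}(0)$ otherwise.

(b) We use the usual lasso argument; compare~\cite{Almagor}. Let there be $m$ states. Call a state $s$ \emph{pumpable} if there is a path from $s$ to $q$, and some cycle at $s$ of length at most $m$ guarantees a positive number. These states are computable by (a), and every configuration in such a state can cover $q(t)$.

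If a shortest covering run has at least $m$ transitions, then its first $m$ transitions contain a cycle. The effect of this cycle is positive, as otherwise it could be deleted. By Claim~\ref{clm:nadir}, the state at its nadir is pumpable. So $r(x)$ can cover $q(t)$ if and only if some run of length at most $m$ covers $q(t)$ or reaches a pumpable state. The least such $x$ is given by Lemma~\ref{lem:ramps}(a).
\end{proof}

\subsection{Trading Between Two Counters}

The \emph{price} of an integer vector $(b,u)$ with $bu<0$ is $\lambda=-b/u>0$. A multiple of this vector that changes the second coordinate by $\delta$ changes the first by $-\lambda\delta$.

A \emph{trading graph} is an acyclic multigraph with two kinds of edges, which act on pairs $(x,z)$ of reals. A \emph{payment} $b\in\Z$ adds $(b,0)$. A \emph{trade} $(b,u)$, where $bu<0$, adds $e\cdot(b,u)$ for any chosen real $e\ge0$. Runs must keep both coordinates non-negative. A \emph{ray} at a node $a$ is either the \emph{vertical} map $t\mapsto a(0,t)$, or a \emph{horizontal} map $t\mapsto a(t,h)$ of some \emph{height} $h\in\N$.

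\begin{lemma}\label{lem:trading}
Given a trading graph and rays $R,R'$ at distinct nodes, one can efficiently compute an acyclic graph labelled with ramps that has $R$ and $R'$ among its nodes and satisfies the following. For all $t,t'\ge0$, there is a run from $R(t')$ to a point dominating $R'(t)$ if and only if $t'\ge F_{RR'}(t)$.
\end{lemma}
\begin{proof}
Give every trade weight $0$ and compute the net weights. A \emph{link} from $a$ to $a'$ is a new payment equal to the net weight from $a$ to $a'$; we allow $a=a'$. A link can be simulated in the trading graph, using $e=0$ in all trades. A \emph{hop} is a path between distinct nodes that consists of two links, at most one trade, and two more links. There are polynomially many hops.

The nodes of the new graph are $R$, $R'$, and the two axes at every node, that is, the vertical ray and the horizontal ray of height $0$. Take two of these rays $S,S'$ and a hop from the node of $S$ to the node of $S'$. Add an edge from $S$ to $S'$, labelled with the function that maps $t$ to the least $t'$ for which the hop can lead from $S(t')$ to a point dominating $S'(t)$. This condition is a system of a constant number of non-strict linear inequalities in $t$, $t'$ and $e$. Eliminating $e$ shows that the function is a ramp with a constant number of pieces, computable in logspace. The new graph is acyclic. If $t'\ge F_{RR'}(t)$, then concatenating the simulations of the hops gives the required run.

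Conversely, take a run from $R(t')$ to a point dominating $R'(t)$. Fix its path and its final value of $z$. The feasible choices of multipliers form a compact set, since each trade decreases a coordinate. Choose them to maximise the final $x$ and, subject to this, to minimise the sum of all values of $z$. Call a trade \emph{active} if its multiplier is positive.

Consider two consecutive active trades, with prices $\lambda_1$ and $\lambda_2$. Suppose that all points between them have $x>0$ and $z>0$. For small $\varepsilon$ of either sign, adjusting the two multipliers shifts these points by $\varepsilon(-\lambda_1,1)$ and all later points by $\varepsilon(\lambda_2-\lambda_1,0)$. Take $\varepsilon>0$ if $\lambda_2>\lambda_1$, and $\varepsilon<0$ otherwise. The result is a run, and it contradicts our choice.

So there is a point on an axis between any two consecutive active trades. Cut the run at one such point for each pair. Every piece is non-empty and has at most one active trade. By Claim~\ref{clm:nadir}, a part without active trades can be replaced by two links without lowering its final value of $x$. Thus every piece can be replaced by a hop, and $t'\ge F_{RR'}(t)$.
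\end{proof}

\section{Replacing Cycles with Loops}\label{sec:loops}

Until the end of Section~\ref{sec:proof-main}, fix $V$ and the target $q(x_{\rm out},y_{\rm out})$. Let $n=|Q|$, and assume $n\ge2$. A configuration is \emph{good} if it can cover the target. A configuration that dominates a good one is good. Define
\[
X(r)=\min\{x: r(x,y)\text{ is good for some }y\},\quad
Y(r)=\min\{y: r(x,y)\text{ is good for some }x\}.
\]
Each of these concerns a single counter, so Lemma~\ref{lem:one}(b) computes it.

For a state $r$ and an integer $u\in[-n,n]$, consider the cycles at $r$ of length at most $n$ with unary effect $u$. If there is one, let $w(r,u)$ be the largest integer guaranteed by such a cycle. Lemma~\ref{lem:one}(a) computes these numbers. Writing $b=w(r,u)$, we use them in two ways.

\begin{itemize}
\item If $bu<0$, we call $\ell=(r,b,u)$ a \emph{loop} at $r$, with effect $(b,u)$ and price $-b/u$. There are at most $2n^2$ loops.
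\item If $(b,u)>\mathbf 0$ and some configuration in state $r$ is good, we define an \emph{auxiliary target} $r(\xi,\eta)$ by
\[
\xi=\begin{cases}0&\text{if }b>0,\\X(r)&\text{if }b=0,\end{cases}
\qquad
\eta=\begin{cases}n&\text{if }u>0,\\\max(n,Y(r))&\text{if }u=0.\end{cases}
\]
From $r(\xi,\eta)$, a cycle that guarantees $b$ can be repeated forever. This decreases neither counter, and it makes a counter arbitrarily large if the corresponding entry of $(b,u)$ is positive. So $r(\xi,\eta)$ is good. Also, every good $r(x,y)$ with $y\ge n$ dominates it.
\end{itemize}
Let $\Tg_0$ consist of the target and all auxiliary targets.

\begin{definition}[Block runs]
A \emph{block} is a transition of $V$, or a power $\ell^e$ of a loop with integer $e\ge1$. The block $\ell^e$ stays in the state of $\ell$ and adds $e$ times its effect. A \emph{block run} is a sequence of configurations $q_0(x_0,y_0),\dots,q_m(x_m,y_m)$, called its \emph{boundaries}, joined by blocks. Both boundaries of each block $\ell^e$ must have level at least $n$.
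\end{definition}

A block $\ell^e$ with $\ell=(r,b,u)$ is simulated in $V$ by $e$ copies of a cycle that guarantees $b$. Indeed, each copy starts at level at least $n$ and has length at most $n$. The simulation ends in a configuration that dominates the next boundary. So if the last boundary of a block run is good, then all its boundaries are good.

Let $\Tg\supseteq\Tg_0$ be a set of good configurations. A block run is \emph{winning} for $\Tg$ if its last boundary dominates an element of $\Tg$. A configuration is good if and only if a winning block run starts in it. The \emph{cost} of a block run with $m$ blocks is
\[
\Big(\text{number of blocks that are transitions},\ \ m,\ \ y_m,\ \ -x_m,\ \ \sum_{j=0}^m y_j\Big).
\]
A winning block run is \emph{optimal} if its cost is lexicographically least among the winning block runs from the same configuration. Every loop decreases a counter, so only finitely many block runs from a given configuration have $m$ blocks. Hence an optimal run starts in every good configuration.

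Let $H=n^2+n$ and $K=5n^4$. A boundary is \emph{low} if its level is less than $H$.

\begin{lemma}\label{lem:optimal}
In an optimal run for $\Tg$,
\begin{enumerate}[(a)]
\item only the last boundary dominates an element of $\Tg$, and
\item among any $K+1$ consecutive boundaries, at least one is low.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) failed, truncating the run would lower its cost. For (b), consider a segment without low boundaries. All its levels are at least $2n$.

First, no loop $(r,b,u)$ is used by two blocks of the segment. Otherwise, move one iteration from the later block to the earlier one if $u<0$, and in the other direction if $u>0$. The boundaries between the two blocks shift by $(|b|,-|u|)$ and the others stay the same. We get a winning block run with fewer blocks or with a smaller sum of levels, and so with lower cost.

Second, the segment does not contain $2n^2$ consecutive transitions. Suppose that it does. Among the boundaries of these transitions, mark the first and last occurrence of each state. There are at most $2n$ marks, and both ends are marked, so two consecutive marks are at least $n$ transitions apart. Between them lies a cycle $\gamma$ of length at most $n$, with no mark strictly inside. Let $\eff(\gamma)=(b,u)$, and let $r$ be the state at a nadir of $\gamma$. The first occurrence of $r$ is not after the start of $\gamma$, and its last occurrence is not before the end of $\gamma$. By Claim~\ref{clm:nadir}, $b'=w(r,u)$ satisfies $b'\ge b$.

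If $(b,u)\le\mathbf0$, deleting $\gamma$ lowers the cost. If $(b',u)>\mathbf0$, the first occurrence of $r$ dominates an auxiliary target, which contradicts (a). In the remaining case, $\ell=(r,b',u)$ is a loop. Delete $\gamma$ and insert one block $\ell$ as follows.
\begin{itemize}
\item If $u<0$, insert it at the first occurrence of $r$. The boundaries between the two changes shift by $(b',u)$, where $b'>0$.
\item If $u>0$, insert it at the last occurrence of $r$. The boundaries between the two changes shift by $(-b,-u)$, where $-b\ge-b'>0$.
\end{itemize}
In both cases the shifted levels are at least $n$, and all later boundaries shift by $(b'-b,0)\ge\mathbf0$. We get a winning block run with fewer transitions, a contradiction.

The segment therefore has at most $2n^2+(2n^2+1)(2n^2-1)<K$ blocks.
\end{proof}

\section{Approximating Critical Levels}\label{sec:approx}

The \emph{critical level} of a state $r$ is $\crit(r)=\min\{y: r(0,y)\text{ is good}\}$. In this section we compute it up to a polynomial additive error. We use the following polynomials in $n$:
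\[
k=(nH+1)(K+1),\qquad \kappa=2k,\qquad E=\kappa n^2+n,\qquad \Lambda=2\kappa En.
\]
Note that $H\le\Lambda$ and $\kappa n+E+n\le\Lambda$.

\subsection{Fractional Paths}

A \emph{fractional path} is a sequence of at most $\kappa$ \emph{moves}, each starting in the state where the previous one ends. A \emph{rigid} move is a transition, or a power $\ell^e$ of a loop with integer $1\le e\le2E$. A \emph{free} move is a power $\ell^e$ with real $e\ge0$. Effects and guards are defined as before, with one summand for each move. The \emph{drift} of a fractional path is the total unary effect of its rigid moves. It lies in $[-\Lambda,\Lambda]$.

Let $\pi$ be a fractional path from $r$ to $s$. Starting from a pair $(x,z)$ of reals, add the binary effect of every move to $x$, and the unary effect of every \emph{free} move to $z$. We write
\[
r(x,z)\overset{\pi}{\Longrightarrow}s(x',z')
\]
if both coordinates are always non-negative and the final pair is $(x',z')$. This is a run in a trading graph, whose payments are the rigid moves and whose trades are the free moves. It implies that $\pi$ has binary guard at least $-x$, unary guard at least $-z-\Lambda$, and unary effect $z'-z+d$, where $d$ is its drift.

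Let $\lfloor\pi\rfloor$ be obtained by rounding every free exponent to an integer, in the direction that lowers the level. Here and below, powers with exponent $0$ are dropped. Lowering the level raises the binary counter, so
\begin{equation}\label{eq:round}
\eff(\lfloor\pi'\rfloor)\ \ge\ \eff(\pi')-(0,jn)\qquad\text{for every fractional path $\pi'$ with $j$ moves.}
\end{equation}

\subsection{Rounding Repeated Cycles}

An optimal run may have exponentially many blocks, because it may repeat a sequence of blocks that slowly increases the binary counter. Such a sequence cannot be rounded by~\eqref{eq:round}, since the loss would be incurred in every repetition. We instead arrange for one loop to absorb all the errors.

\begin{definition}[Pumps]
A \emph{pump} at $s$ with \emph{threshold} $x\in\N$ is a fractional path $\sigma$ from $s$ to $s$ such that
\begin{enumerate}[(a)]
\item $\eff(\sigma)\ge(1,0)$, and $s(x,2\Lambda)\overset{\sigma}{\Longrightarrow}s(x',z')$ for some $x',z'$; and
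\item either $\sigma$ has no free moves, or it contains a \emph{pivot}. This is a rigid move $\ell^e$ such that $e\ge E$, no free move has a higher price than $\ell$, and the unary effect of $\ell$ divides the drift of $\sigma$.
\end{enumerate}
Let $\theta(s)$ be the least threshold of a pump at $s$.
\end{definition}

\begin{lemma}\label{lem:pump}
The following hold for every state $s$.
\begin{enumerate}[(a)]
\item If a block run with at most $k$ blocks leads from $s(x,h)$ to $s(x',h)$, where $h<H$ and $x'>x$, then $\theta(s)\le x$.
\item If $\theta(s)$ and $Y(s)$ are finite, then $s(\theta(s),Y(s)+4\Lambda)$ is good.
\item $\theta(s)$ is efficiently computable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Make all transitions, and all powers with exponent less than $E$, rigid. If any blocks remain, choose one of highest price among them, and let $u$ be the absolute value of the unary effect of its loop. Split each remaining block into a rigid move with exponent in $[E,E+u)$ and a free move whose exponent is a multiple of $u$. There are at most $\kappa$ moves. The total unary effect is $0$, so the drift is a multiple of $u$, and the chosen block supplies a pivot. Starting from $(x,2\Lambda)$, the first coordinate stays non-negative, and the second stays at least $2\Lambda-h-\Lambda\ge0$. So this is a pump with threshold $x$.

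(b) Let $\sigma$ be a pump with threshold $\theta(s)$. Its binary guard is at least $-\theta(s)$ and its unary guard is at least $-3\Lambda$. It suffices to find block runs from $s(\theta(s),Y(s)+4\Lambda)$ that end in state $s$, at level at least $Y(s)$, with an arbitrarily large binary counter. If $\sigma$ has no free moves, we simply repeat it.

Otherwise write $\sigma=\sigma_1\sigma_2$, where $\sigma_2$ starts with the pivot. Let the loop of the pivot have price $\lambda$ and unary effect $\pm u$, with $u>0$. We round the rotated path $\sigma_2\sigma_1$ in two steps.

First, round each free exponent to a multiple of $u$, in the direction that \emph{raises} the level. Let $\delta\le\kappa n^2$ be the total increase of the unary effect. No free move has price above $\lambda$, so the binary effect of any prefix drops by at most $\lambda\delta$. The unary effect of the whole path is now at least $\delta$. It is also a multiple of $u$, because the drift is. Hence it is at least $\delta^*=u\lceil\delta/u\rceil$. Note that $\delta\le\delta^*\le E$.

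Second, change the exponent of the pivot by $\delta^*/u$, in the direction that lowers the level. The exponent stays non-negative. The pivot is the first move, so this adds $(\lambda\delta^*,-\delta^*)$ to the effect of every non-empty prefix.

Call the result $\tau$. All its exponents are integers, and $\eff(\tau)\ge(1,0)$. The effect of each prefix of $\tau$ is at least that of the corresponding prefix of $\sigma_2\sigma_1$, minus $(0,E)$.

Now consider $\lfloor\sigma_1\rfloor\,\tau^j\,\lfloor\sigma_2\rfloor$ for $j\in\N$. Complete copies of $\tau$ have non-negative effect. So by~\eqref{eq:round}, the effect of each prefix is at least that of some prefix of $\sigma\sigma_1$, minus $(0,\kappa n+E)$. Since $\eff(\sigma)\ge\mathbf0$, the bounds on the guards of $\sigma$ also hold for $\sigma\sigma_1$. Our path thus has binary guard at least $-\theta(s)$ and unary guard at least $-3\Lambda-\kappa n-E\ge n-4\Lambda$. It therefore gives a block run from $s(\theta(s),Y(s)+4\Lambda)$. Its effect is at least $(j,-\kappa n)$, so it ends at level at least $Y(s)$ with binary counter at least $j$.

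(c) Treat independently each choice of the loop $\ell$ of the pivot, and of a drift $d\in[-\Lambda,\Lambda]$ divisible by the unary effect of $\ell$. Build a trading graph whose nodes record the state, the number of moves, the drift so far, and whether a rigid move $\ell^e$ with $e\ge E$ has occurred. Allow free moves only for loops whose price is at most that of $\ell$. Add a final node, reached by a payment $0$ from every node that records state $s$, drift $d$, and that such a move has occurred.

A pump with these parameters and threshold $x$ is exactly a run from $(x,2\Lambda)$ at the initial node to a point dominating $(x+1,2\Lambda-d)$ at the final node. The set of such $x$ is upward closed. Apply Lemma~\ref{lem:trading} to the horizontal rays of heights $2\Lambda$ and $2\Lambda-d$, and then Lemma~\ref{lem:ramps}(c). Pumps without free moves are handled in the same way, with no trades, no pivot and any $d\in[-\Lambda,\Lambda]$. The least of the results is $\theta(s)$.
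\end{proof}

\subsection{Computing the Estimates}

\begin{lemma}\label{lem:estimate}
One can efficiently compute values $\est(r)\in\N\cup\{\infty\}$ such that
\[
\crit(r)\ \le\ \est(r)\ \le\ \crit(r)+7\Lambda\qquad\text{for all }r\in Q.
\]
\end{lemma}
\begin{proof}
Let $\Tg_1$ consist of $\Tg_0$ and the configurations from Lemma~\ref{lem:pump}(b). All of them are good. Let $z(r)$ be the least $z\in\N$ such that $r(0,z)\overset{\pi}{\Longrightarrow}s(x',z')$ for some fractional path $\pi$, where $s(x',z')$ dominates an element of $\Tg_1$. Set $\est(r)=z(r)+2\Lambda$.

To compute $z(r)$, treat each $s(\xi,\eta)\in\Tg_1$ separately. Build the trading graph of the fractional paths from $r$ to $s$, with a separate final node. Apply Lemma~\ref{lem:trading} to the vertical ray at the initial node and the horizontal ray of height $\eta$ at the final node. Then apply Lemma~\ref{lem:ramps}(a) with $t=\xi$.

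Suppose that $z(r)$ is finite, as witnessed by $\pi$ and $s(x',z')$. Follow $\lfloor\pi\rfloor$ from $r(0,z(r)+2\Lambda)$. By~\eqref{eq:round}, the binary counter is never lower than in the fractional run. The level always exceeds the current value of $z$ by at least $2\Lambda-\Lambda-\kappa n\ge n$. So this is a block run whose last boundary dominates $s(x',z')$. Hence $\crit(r)\le\est(r)$.

Suppose now that $\crit(r)$ is finite, and take an optimal run for $\Tg_0$ from $r(0,\crit(r))$. We claim that it has a prefix with at most $k$ blocks whose last boundary dominates an element of $\Tg_0$ or a configuration $s(\theta(s),Y(s))$. This is clear if the run has at most $k$ blocks. Otherwise, by Lemma~\ref{lem:optimal}(b), at least $nH+1$ of its first $k$ boundaries are low. Two of them have the same state and level, say $s(x,h)$ and later $s(x',h)$. We have $x'>x$, since otherwise deleting the blocks between them would lower the cost. So $x\ge\theta(s)$ by Lemma~\ref{lem:pump}(a). Also $h\ge Y(s)$, because $s(x,h)$ is good. This proves the claim.

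View this prefix as a fractional path in which all powers of loops are free, and start it from $(0,\crit(r)+5\Lambda)$. The coordinate $z$ always exceeds the level in the block run by at least $4\Lambda$. So the path ends in a point that dominates an element of $\Tg_1$, and $z(r)\le\crit(r)+5\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We turn the estimates into an exact answer by using them as extra targets. Let
\[
\Tg_2=\Tg_0\cup\{r(0,\est(r)):\est(r)<\infty\}.
\]
By Lemma~\ref{lem:estimate}, all its elements are good. Let $A$ consist of $0$, $y_{\rm in}$ and the levels of the elements of $\Tg_2$, so that $|A|=O(n^2)$. Let $W=Kn^2+H+7\Lambda$.

\begin{lemma}\label{lem:windows}
In an optimal run for $\Tg_2$ that starts at level $y_{\rm in}$, the level of every boundary is within distance $W$ of an element of $A$.
\end{lemma}
\begin{proof}
Call a block \emph{long} if it is a power $\ell^e$ with $e>n$. The long blocks divide the boundaries into non-empty \emph{stretches} of consecutive boundaries. We first show that each stretch has a boundary whose level is within $H+7\Lambda$ of $A$. This is clear for the first stretch, and for every stretch with a low boundary. So consider a stretch that follows a long block and has no low boundary.

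\emph{The last stretch.} Let the preceding loop have effect $(b,u)$. Changing its exponent by one shifts the stretch by $(|b|,-|u|)$. The result is a block run of lower cost, so it is not winning. Hence the level of the last boundary was within $n$ of that of the element of $\Tg_2$ that it dominates.

\emph{A stretch between two long blocks.} Let their loops have unary effects $u_1,u_2$ and prices $\lambda_1,\lambda_2$, and let $\Delta=|u_1u_2|\le n^2$. Change the first exponent by $|u_2|$ and the second by $|u_1|$; both stay positive. By choosing the directions, we can shift
\[
\text{the stretch by }\pm\Delta(-\lambda_1,1)\qquad\text{and all later boundaries by }\pm\Delta(\lambda_2-\lambda_1,0),
\]
with the same sign in both places.

Suppose that $\lambda_1\ge\lambda_2$, and take the minus sign. The levels in the stretch stay at least $H-n^2=n$, no binary counter value decreases, and the final level is unchanged. The sum of the levels decreases, which contradicts optimality. So $\lambda_1<\lambda_2$.

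The plus sign now increases the final binary counter value, so it cannot give a block run. The only possible reason is that the binary counter becomes negative within the stretch. Let $r(x,y)$ be a boundary of the stretch with the least $x$. Then $x<\Delta\lambda_1<\Delta\lambda_2$.

We claim that $r(0,y+\Delta)$ is good. From this configuration, follow the rest of the stretch, shifted by $(-x,\Delta)$. This is possible by the choice of $x$. Then take the second long block with its exponent changed as for the plus sign. All later boundaries shift by $(\Delta\lambda_2-x,0)\ge\mathbf0$, so this block run is winning.

Thus $\crit(r)\le y+n^2$, and $\est(r)\le y+n^2+7\Lambda$ by Lemma~\ref{lem:estimate}. On the other hand, $r(x,y)$ is not the last boundary, so $y<\est(r)$ by Lemma~\ref{lem:optimal}(a). Hence $y$ is within $H+7\Lambda$ of $\est(r)\in A$.

Finally, consecutive levels in a stretch differ by at most $n^2$. If a stretch has at most $K+1$ boundaries, each is within $K$ steps of the boundary found above. If it has more, then by Lemma~\ref{lem:optimal}(b) each is within $K$ steps of a low boundary of the same stretch.
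\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the loops, $\Tg_0$, the estimates and $\Tg_2$. Let $L$ be the set of natural numbers within distance $W$ of $A$. It has $n^{O(1)}$ elements. The states of $U$ are the pairs in $Q\times L$ and a new state $q'$, and we set $p'=(p,y_{\rm in})$. We include the following transitions whenever their endpoints are states of $U$:
\begin{itemize}
\item from $(r,y)$ to $(s,y+u)$ with update $b$, for $(r,b,u,s)\in T$;
\item from $(r,y)$ to $(r,y+eu)$ with update $eb$, for a loop $(r,b,u)$ and an integer $e\ge1$ such that $y\ge n$ and $y+eu\ge n$;
\item from $(r,y)$ to $q'$ with update $-\xi$, for $r(\xi,\eta)\in\Tg_2$ with $y\ge\eta$.
\end{itemize}
In the second item, $e$ is determined by the loop and the two levels. So $U$ is efficiently computable.

A run of $U$ from $p'(x)$ to the state $q'$ describes a winning block run for $\Tg_2$, and then $p(x,y_{\rm in})$ is good. Conversely, if $p(x,y_{\rm in})$ is good, take an optimal run for $\Tg_2$ from it. By Lemma~\ref{lem:windows}, all its levels lie in $L$, so it yields a run of $U$ from $p'(x)$ to the state $q'$.
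\end{proof}

\section{Proof of Theorem~\ref{thm:reach}}\label{sec:proof-reach}

Reachability is in \class{PSPACE} even when both counters are binary~\cite{Blondin}, so only hardness needs a proof. A \emph{countdown program} is a finite directed multigraph that acts on one register $S\in\N$. Each edge has a label $(m,a,c)$, where $0\le a<m$ are written in unary and $c\ge1$ is written in binary. The edge can be taken if $S\equiv a\pmod m$ and $S\ge c$, and it subtracts $c$ from $S$.

\begin{lemma}\label{lem:countdown}
It is \class{PSPACE}-hard to decide whether a countdown program can go from a given node with a given binary register value $S_0$ to a given node $q$ with register value $0$.
\end{lemma}
\begin{proof}
We reduce from acceptance for a Turing machine with tape alphabet $\{0,1\}$ that stays on its $l$ input cells. We may assume that it accepts by halting in a unique state with its head on the first cell. Let $m_1,\dots,m_l$ be the first $l$ primes, let $\Pi$ be their product, and let $\Pi_i=\Pi/m_i$. The tape $w_1\cdots w_l$ is represented by any $S\equiv\sum_iw_i\Pi_i\pmod\Pi$. Then $S\equiv w_i\Pi_i\pmod{m_i}$, which determines $w_i$.

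The nodes are pairs of a machine state and a head position. A step that reads $w$ and writes $w'$ in cell $i$ becomes an edge labelled
\[
\big(m_i,\ \ w\Pi_i\bmod m_i,\ \ \Pi+(w-w')\Pi_i\big).
\]
It subtracts a number in $[1,2\Pi]$ and updates the represented tape correctly. The only edge leaving the accepting node $q$ is a self-loop labelled $(1,0,1)$.

Let $R$ be the number of machine configurations, and let $S_0=2\Pi R+\sum_iw_i\Pi_i$ for the input $w_1\cdots w_l$. A shortest accepting computation has at most $R$ steps, so the program can simulate it and then count down to $0$. Conversely, an execution that reaches $q$ simulates an accepting computation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Take an instance from Lemma~\ref{lem:countdown}. Let $C$ be the largest number subtracted by an edge, and let $B=S_0^2+(S_0+C)^2+1$.

We describe each transition by a triple $(\Delta h,\Delta z,\Delta y)$. Its binary update is $B\Delta h+\Delta z$ and its unary update is $\Delta y$. Along a run from $p(0,0)$, let $h$ and $z$ be the sums of the $\Delta h$ and $\Delta z$ so far. Thus $x=Bh+z$. A register value $S$ is meant to be stored as $(h,z,y)=(S,S^2,0)$.

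The nodes of the program are states. A new state $p$ has one transition $(S_0,S_0^2,0)$ to the initial node. An edge from $r$ to $s$ labelled $(m,a,c)$ becomes a gadget with new states $g_0,\dots,g_{m-1},g'$ and the following transitions.
\[
\begin{array}{lll}
r\to g_0 & (0,\ c^2,\ 0) & \\
g_i\to g_{(i+1)\bmod m}\qquad & (-1,\ -c,\ +1)\qquad & \text{(an up step)}\\
g_a\to g' & (0,\ 0,\ 0) & \\
g'\to g' & (+1,\ -c,\ -1) & \text{(a down step)}\\
g'\to s & (-c,\ 0,\ 0) &
\end{array}
\]
The construction takes logarithmic space.

Suppose that the program takes this edge with register value $S$. From $(S,S^2,0)$, traverse the gadget with $S$ up steps and $S$ down steps. Throughout, $h\ge0$, $y\ge0$ and $z\ge(S-c)^2$, so this is a run. It ends in $(S-c,(S-c)^2,0)$. Hence a positive instance gives a run from $p(0,0)$ to $q(0,0)$.

Conversely, consider a run from $p(0,0)$ that ends in state $q$ with $x=0$, at any level. We first show that $h$ is never negative. After the first transition, $h+y$ equals $S_0$ minus the sum of $c$ over the completed gadget traversals. Consider the first transition that makes $h$ negative. Just before it, $h+y\ge0$, so the sum of $c$ over all traversals begun so far is at most $S_0+C$. Within a traversal only the entry increases $z$, and it does so by $c^2$. Hence, after this transition, $z\le S_0^2+(S_0+C)^2<B$. But then $x=Bh+z<0$, a contradiction.

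At the nodes of the program, let $S=h+y$ and $\varepsilon=z-S^2$. Initially $\varepsilon=0$. Consider a traversal with $i$ up steps and $j$ down steps. These steps preserve $h+y=S$, and $h,y\ge0$, so $i\le S$ and $j\le S$. The traversal decreases $S$ by $c$ and changes $\varepsilon$ by
\[
c^2-c(i+j)-(S-c)^2+S^2\ =\ c\,(2S-i-j)\ \ge\ 0.
\]
At the end of the run we therefore have $z\ge S^2\ge0$, $h\ge0$ and $Bh+z=0$. This forces $z=0$, $S=0$ and $\varepsilon=0$. So $i=j=S$ in every traversal. The up steps must end in $g_a$, so $S\equiv a\pmod m$ at the start of the traversal. Since $S$ is never negative, the run describes an execution of the program that ends in $q$ with register value $0$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

With one binary and one unary counter, coverability needs only polylogarithmic space, while reachability is as hard as with two binary counters. The upper bound comes from estimating the critical levels (Section~\ref{sec:approx}) and then keeping only polynomially many levels in the state of a 1-VASS (Section~\ref{sec:proof-main}).

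We have not determined the exact complexity of coverability. The problem is \class{NL}-hard, so space $o(\log^2N)$ would improve on Savitch's theorem, and our bound is a factor $\log N$ away from this barrier.

It also remains open whether coverability is in \class{NC}. Our only use of superpolynomially many processors is Lemma~\ref{lem:ramps}, and a problem of that kind cannot be avoided. Take an acyclic graph whose edges carry maps $t\mapsto\alpha t+\beta$, with binary integers $\alpha\ge1$ and $\beta\ge0$. Ask whether some path between two given nodes takes $0$ to at least a given number. Replace each edge by a self-loop $(-1,1)$, followed by a self-loop $(\alpha,-1)$, followed by the update $(\beta,0)$. This gadget turns $x+y=t$ into at most $\alpha t+\beta$, and it can lead from $(t,0)$ to $(\alpha t+\beta,0)$. So the question reduces to coverability. It is a special case of linear programming with two variables per inequality~\cite{LMR}, and we know of no \class{NC} algorithm for it.

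\appendix
\section{Proofs of Section~\ref{sec:results}}\label{app:results}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
Karloff and Ruzzo~\cite{KR} proved that it is \class{P}-complete to decide, for positive binary integers $a,b_1,\dots,b_m$, whether $(\cdots((a\bmod b_1)\bmod b_2)\cdots)\bmod b_m=0$. Let $M=b_1\cdots b_m$. Take a path of $2m$ states joined by transitions with zero effect, and give the states the self-loops
\[
(-b_1,1),\ (M,-1),\ (-b_2,1),\ (M,-1),\ \dots,\ (-b_m,1),\ (M,-1).
\]
Start in the first state with $(a,0)$, and let $q$ be the last state. Define $a_0=a$ and $a_i=a_{i-1}+(M-b_i)\lfloor a_{i-1}/b_i\rfloor$.

Consider $\Phi=x+My$. The self-loops $(M,-1)$ preserve $\Phi$. If $\Phi\le a_{i-1}$ on arrival at the self-loop $(-b_i,1)$, then it is taken at most $\lfloor a_{i-1}/b_i\rfloor$ times, and each time adds $M-b_i\ge0$ to $\Phi$. So afterwards $\Phi\le a_i$. Taking every self-loop as often as possible passes through $(a_i,0)$ for every $i$. Hence the largest coverable value is $a_m$.

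Since $a_i=(a_{i-1}\bmod b_i)+M\lfloor a_{i-1}/b_i\rfloor$ and $b_i$ divides $M$, we have $a_i\bmod M=(a_{i-1}\bmod M)\bmod b_i$. So $a_m\bmod M$ is the iterated remainder.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:grammar}]
Let $R\ge2$ and $B=R^2$. Take the transitions
\[
\alpha=(s,-B,1,s),\quad \mu=(s,0,0,t),\quad \beta=(t,B+1,-1,t),\quad \nu=(t,B,0,s),
\]
the initial configuration $s(0,0)$, and the target $s(RB+R(R-1)/2,\,0)$. The instance has size $O(\log R)$.

After $j$ uses of $\nu$ and $z$ uses of $\beta$ we have $x+By=jB+z$. Call the part of the run with a given $j$ \emph{round $j$}. On a run to the target, $j\le R$. As long as $z<B$ we have $y\le j$, so round $j$ uses $\beta$ at most $j$ times. By induction, $z\le R(R+1)/2<B$ throughout. At the target, therefore, $j=R$ and $z=R(R-1)/2$. The run ends in $s$, so round $R$ does not use $\beta$. Hence each round $j<R$ uses $\beta$ exactly $j$ times and ends at level $0$. The only witnessing path is
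\[
\prod_{j=0}^{R-1}\alpha^j\mu\,\beta^j\nu,
\]
and it does induce a run to the target.

Take a grammar in Chomsky normal form that generates only this word. For $1\le j<R$, consider the lowest node of the derivation tree that spans the factor $\nu\alpha^j\mu$. The border between its two children lies strictly inside this factor, so its rule determines $j$. Hence the grammar has at least $R-1$ rules.
\end{proof}

\end{document}
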